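\documentclass[12pt, leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pm}{\mathscr{P}^{-}}
\newcommand{\Pp}{\mathscr{P}^{+}}

\title{A one-barrier proof of sharp regularity for \\ nonvariational singular elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we give a short proof of the optimal regularity theorem of Ara\'ujo and Teixeira for fully nonlinear elliptic equations with the singular absorption term $u^{\gamma-1}$, $0<\gamma<1$. We dilate one explicit barrier until it touches the solution from below. If the contact point is near the edge of the barrier, the estimate follows from the definition of viscosity solution. Otherwise it follows from the classical Harnack inequality, because the barrier keeps the singular term bounded. The proof needs no doubling of variables, compactness or iteration, and the constant in the local estimate does not depend on the size of the solution.
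\end{abstract}

\section{Introduction}

The subject of this note is the growth of nonnegative solutions to the free boundary problem
\begin{equation}\label{fbp}
\left\{
\begin{array}{rllll}
F(D^2u) &=& \gamma u^{\gamma-1} & \mbox{in} & \{u>0\},\\
u=|\nabla u| &=& 0 & \mbox{on} & \partial\{u>0\}\cap\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\mathbb{R}^N$ is a bounded domain, $F$ is uniformly elliptic and $0<\gamma<1$. The problem describes a reactant absorbed by a porous catalyst. Its right hand side is unbounded near the free boundary and decreasing in $u$, so neither the usual a priori estimates nor the comparison principle apply. Scaling suggests that solutions leave their zero set like the distance to the power
\[
\alpha:=\frac{2}{2-\gamma}=1+\frac{\gamma}{2-\gamma}.
\]

For the Laplacian and for energy minimizers, this rate is due to Phillips \cite{P}; see also Alt and Phillips \cite{AP}. Ma \cite{Ma} has recently given a short variational proof, based on harmonic replacements and an iterated dichotomy.

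The nonvariational case was treated by Ara\'ujo and Teixeira \cite{AT}. They approximate \eqref{fbp} by penalized equations, recalled in Section \ref{setup}. Their main regularity result, \cite[Theorem 4.2]{AT}, states that the penalized solutions satisfy
\begin{equation}\label{main}
\sup_{B_r(X)}u_\varepsilon\le C\left(r^\alpha+u_\varepsilon(X)\right),\qquad X\in\Omega'\Subset\Omega,
\end{equation}
with $C$ independent of $\varepsilon$. The proof first obtains a modulus of continuity for $u_\varepsilon^{1/\alpha}$ by the Ishii--Lions method \cite{IL}. It then blows up a sequence of counterexamples, and excludes the limit by a second Ishii--Lions argument and Hopf's lemma. The Ishii--Lions method is also the basis of the parabolic theory in \cite{ASU}.

The earlier work closest to ours is that of De Silva and Savin \cite[Section 3]{DS}. For a class of equations driven by the Laplacian, they prove a Harnack inequality of the form \eqref{main} by observing that $u^{1/\alpha}$ is superharmonic where its gradient is large. This argument is brief and the idea is not tied to the Laplacian. However, it passes the singularity on to the theorem of Imbert and Silvestre \cite{IS}, a substantial extension of the Krylov--Safonov theory to equations that hold only where the gradient is large. For the nonsingular range $1<\gamma<2$, a fully nonlinear Harnack type estimate is due to Wu and Yu \cite{WY}, after \cite{AP} in the linear case.

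In Section \ref{regularity} we prove \eqref{main}, in the generality of \cite{AT}, by working directly with the solution and the function $(1-|X|^2)^\alpha$. Apart from the maximum principle, the only result we quote is the textbook Harnack inequality with a \textit{constant} right hand side, and we apply it once.

Pairing Harnack's inequality with a radial barrier is a classical device in one-phase problems; see \cite{AC} and \cite[Section 3]{DS}. Power-type barriers of a similar shape also appear in Harnack inequalities for the infinity Laplacian, for instance in \cite{MP}. In the classical device Harnack's inequality comes first and supplies the boundary values for the barrier. Here that order would require a Harnack inequality for the singular equation, which is what we want to prove. We therefore place the barrier first, by choosing its radius, and use it to bound the singular term.

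Section \ref{limit} lets $\varepsilon\to0$ and obtains a solution of \eqref{fbp} with growth of order exactly $r^\alpha$ at free boundary points. The results of \cite{AT} on pointwise lower bounds for minimal solutions and on the Hausdorff measure of the free boundary are separate from \eqref{main}, and we do not treat them.

\section{Mathematical set-up}\label{setup}

We fix $0<\gamma<1$. The exponent $\alpha=2/(2-\gamma)$ satisfies
\begin{equation}\label{alpha}
1<\alpha<2 \qquad\text{and}\qquad \alpha(\gamma-1)=\alpha-2.
\end{equation}
Given $0<\lambda\le\Lambda$, the Pucci operators $\Pm(M)$ and $\Pp(M)$ are the infimum and the supremum of $\mathrm{Tr}(AM)$ over symmetric matrices with $\lambda\Id\le A\le\Lambda\Id$. We assume that
\begin{equation}\label{ellip}
\Pm(M-M')\le F(M)-F(M')\le\Pp(M-M')
\end{equation}
for all symmetric $M,M'$. The ellipticity condition of \cite{AT}, written with matrix norms, implies \eqref{ellip} with $\lambda/N$ in place of $\lambda$. No convexity, homogeneity or smoothness of $F$ is required. We use the customary normalization $F(0)=0$, which is implicit in \cite{AT}. Remark \ref{general} covers $F(0)\neq0$.

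Let $f\ge0$ be continuous on $\partial\Omega$. Throughout, $u_\varepsilon\in C(\overline\Omega)$ is an arbitrary viscosity solution, not necessarily the minimal one, of
\begin{equation}\label{Ee}\tag{$E_\varepsilon$}
F(D^2u)=\beta_\varepsilon(u)\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega.
\end{equation}
The penalization is that of \cite{AT}. It vanishes for $t\le0$, and
\[
\beta_\varepsilon(t)=\gamma t^{\gamma-1}\int_0^{t\varepsilon^{-\alpha}-\sigma_0}\rho(\tau)\,d\tau\qquad\text{for }t>0,
\]
where $0<\sigma_0<\frac12$ and $\rho\ge0$ is smooth, supported in $[0,1]$, and has integral one. The proof of \eqref{main} uses only that
\begin{equation}\label{beta}
0\le\beta_\varepsilon(t)\le t^{\gamma-1}\quad\text{for }t>0,\qquad
\beta_\varepsilon(t)=0\quad\text{for }t\le\sigma_0\varepsilon^\alpha.
\end{equation}
In particular $\Pp(D^2u_\varepsilon)\ge0$ in $\Omega$ and $\Pm(D^2u_\varepsilon)\le0$ in $\{u_\varepsilon<0\}$. The maximum principle then gives
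\begin{equation}\label{bounds}
0\le u_\varepsilon\le\|f\|_\infty.
\end{equation}

We adopt the following conventions.
\begin{itemize}
\item $B_r(X)$ is the open ball of center $X$ and radius $r$, and $B_r=B_r(0)$.
\item A constant is \textit{universal} if it is determined by $N,\gamma,\lambda,\Lambda$.
\item For a continuous $g\ge0$, we write $w\in S^*(g)$ if $w$ is continuous and
\[
\Pm(D^2w)\le g\qquad\text{and}\qquad\Pp(D^2w)\ge-g
\]
in the viscosity sense. By \eqref{ellip}, this holds whenever $F(D^2w)=h$ with $|h|\le g$.
\end{itemize}

Finally we recall the Harnack inequality of Krylov and Safonov \cite{KS}. The version below is \cite[Theorem 4.3]{CC}, transferred from cubes to concentric balls by the usual covering.

\begin{theorem}[Classical Harnack inequality]\label{KSthm}
Given $0<\theta<\theta'\le1$, there is a constant $H=H(N,\lambda,\Lambda,\theta,\theta')\ge1$ with the following property. If $k\ge0$ is a constant and $w\in S^*(k)$ is nonnegative in $B_{\theta'}$, then
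\[
\sup_{B_\theta}w\le H\Big(\inf_{B_\theta}w+k\Big).
\]
\end{theorem}

\section{Sharp regularity estimates}\label{regularity}

We begin with a word of motivation. Read from the point $Y$ where the solution is large, \eqref{main} is a lower bound: $u$ cannot drop far below $u(Y)$ within a distance much smaller than $u(Y)^{1/\alpha}$. So we look for a barrier to place under $u$. A bump of height $a$ and radius $r$, vanishing to order $\alpha$ at its edge, is a subsolution near the edge only when $a$ is large compared with $r^\alpha$. Raising it from height zero would start in the wrong regime. Widening it from radius zero, at a fixed height, starts in the right one.

\begin{proposition}[Harnack inequality with a singular source]\label{key}
Let $u$ be positive and continuous in $\overline{B_R(Y)}$, and suppose that $u\in S^*(Ku^{\gamma-1})$ in $B_R(Y)$ for a constant $K\ge0$. Then, for a universal constant $C$,
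\[
u(Y)\le C\Big(\inf_{B_{R/2}(Y)}u+K^{\alpha/2}R^\alpha\Big).
\]
\end{proposition}

\begin{proof}
Take $Y=0$. In $\overline{B_1}$ put $s:=1-|X|^2$ and $\varphi:=s^\alpha$. For $|X|<1$ we have
\[
D^2\varphi=2\alpha s^{\alpha-2}\big(2(\alpha-1)X\otimes X-s\,\Id\big),
\]
and $s^{\alpha-2}=\varphi^{\gamma-1}$ by \eqref{alpha}. Hence
\[
\Pm(D^2\varphi)\ge2\alpha\big(2\lambda(\alpha-1)|X|^2-N\Lambda s\big)\varphi^{\gamma-1}.
\]
The expression in parentheses tends to $2\lambda(\alpha-1)>0$ as $|X|\to1$. So there are universal constants $c_1>0$ and $0<\theta<1$ such that
\begin{equation}\label{barrier}
\Pm(D^2\varphi)\ge c_1\varphi^{\gamma-1}\qquad\text{for }\theta\le|X|<1.
\end{equation}
Let $H$ be given by Theorem \ref{KSthm} for this $\theta$ and $\theta':=(1+\theta)/2$, and set $\delta:=1/(2H)$.

The function
\[
m(r):=\min_{|X|\le1}\left\{\frac{u(rX)}{u(0)}-\delta\varphi(X)\right\},\qquad0\le r\le R,
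\]
is continuous, and $m(0)=1-\delta>0$. If $m(R)\ge0$, then $u\ge\delta(3/4)^\alpha u(0)$ in $B_{R/2}$ and we are done. Otherwise $m(r)=0$ for some $0<r<R$. Then $w(X):=u(rX)/u(0)$ satisfies
\[
w(0)=1,\qquad w\ge\delta\varphi\ \text{ in }\overline{B_1},\qquad w(Z)=\delta\varphi(Z)\ \text{ for some }Z\in\overline{B_1}.
\]
Here $|Z|<1$, since $w$ is positive and $\varphi$ vanishes on $\partial B_1$. By scaling,
\[
w\in S^*(\kappa w^{\gamma-1})\ \text{ in }B_1,\qquad\text{where }\kappa:=Kr^2u(0)^{\gamma-2}.
\]
We show that $\kappa$ has a universal positive lower bound.

\smallskip
\textit{Case 1: $|Z|\ge\theta$.} The function $\delta\varphi$ is smooth near $Z$ and touches $w$ from below there. By \eqref{barrier} and the definition of viscosity supersolution,
\[
\delta c_1\varphi(Z)^{\gamma-1}\le\Pm\big(\delta D^2\varphi(Z)\big)\le\kappa\big(\delta\varphi(Z)\big)^{\gamma-1}.
\]
Thus $\kappa\ge c_1\delta^{2-\gamma}$.

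\smallskip
\textit{Case 2: $|Z|<\theta$.} In $B_{\theta'}$ we have $w\ge\delta\varphi\ge c_2:=\delta\big(1-(\theta')^2\big)^\alpha$, and so $w\in S^*(\kappa c_2^{\gamma-1})$ there. Since $w(Z)\le\delta$, Theorem \ref{KSthm} gives
\[
1=w(0)\le H\big(w(Z)+\kappa c_2^{\gamma-1}\big)\le\tfrac12+H\kappa c_2^{\gamma-1}.
\]
Thus $\kappa\ge\delta c_2^{1-\gamma}$.

\smallskip
In both cases $\kappa\ge c$ for a universal $c>0$. Therefore $u(0)^{2-\gamma}\le KR^2/c$, that is, $u(0)\le(K/c)^{\alpha/2}R^\alpha$.
\end{proof}

The second assertion of the next theorem is \cite[Theorem 4.2]{AT}.

\begin{theorem}[Uniform optimal regularity]\label{mainthm}
There is a universal constant $C_0$ such that, for every $\varepsilon>0$, every viscosity solution $u_\varepsilon$ of \eqref{Ee} satisfies
\begin{equation}\label{local}
\sup_{B_r(X)}u_\varepsilon\le C_0\big(r^\alpha+u_\varepsilon(X)\big)\qquad\text{whenever }B_{3r}(X)\subset\Omega.
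\end{equation}
Consequently, if $\Omega'\Subset\Omega$ and $d:=\dist(\Omega',\partial\Omega)$, then
\begin{equation}\label{global}
\sup_{B_r(X)\cap\Omega}u_\varepsilon\le C\Big(r^{\frac{2}{2-\gamma}}+u_\varepsilon(X)\Big)\qquad\text{for all }X\in\Omega',\ r>0,
\end{equation}
where $C=\max\{C_0,(3/d)^\alpha\|f\|_\infty\}$ is independent of $\varepsilon$.
\end{theorem}

\begin{proof}
Let $0<t\le\sigma_0\varepsilon^\alpha$. The function $u:=u_\varepsilon+t$ is positive by \eqref{bounds}. Wherever $\beta_\varepsilon(u_\varepsilon)\ne0$ we have $u_\varepsilon>t$, hence $u_\varepsilon>u/2$. So \eqref{beta} gives $0\le\beta_\varepsilon(u_\varepsilon)\le2u^{\gamma-1}$ in all of $\Omega$, and $u\in S^*(2u^{\gamma-1})$.

Suppose $B_{3r}(X)\subset\Omega$ and $Y\in B_r(X)$. Then $\overline{B_{2r}(Y)}\subset\Omega$ and $X\in B_r(Y)$. Proposition \ref{key}, with $R=2r$ and $K=2$, yields
\[
u_\varepsilon(Y)+t\le C_0\big(u_\varepsilon(X)+t+r^\alpha\big).
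\]
Letting $t\to0$ proves \eqref{local}, and with it \eqref{global} for $r\le d/3$. For $r>d/3$, \eqref{bounds} gives $u_\varepsilon\le(3/d)^\alpha\|f\|_\infty r^\alpha$.
\end{proof}

\begin{remark}\label{general}
The operator entered only through the class $S^*$. Theorem \ref{mainthm} therefore also holds for operators $F(X,D^2u)$ that satisfy \eqref{ellip} and $F(X,0)=0$ at each $X$, with constants independent of any modulus of continuity in $X$.

If $F(0)\ne0$, the theorem remains true for nonnegative solutions, with constants that depend also on $|F(0)|$, $\|f\|_\infty$ and $\mathrm{diam}\,\Omega$. Indeed, $\Pp(D^2u_\varepsilon)\ge-|F(0)|$, and comparison with a paraboloid gives
\[
u_\varepsilon\le L:=\|f\|_\infty+\frac{|F(0)|}{2N\lambda}(\mathrm{diam}\,\Omega)^2.
\]
For $t\le1$ the proof above then applies with $K=2+|F(0)|(L+1)^{1-\gamma}$.
\end{remark}

\section{Limiting free boundary problem}\label{limit}

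In \cite{AT}, the Ishii--Lions estimate also provides the compactness needed to let $\varepsilon\to0$. We now recover that compactness from Theorem \ref{mainthm}. We use the standard interior estimate \cite[Corollary 5.7 and Theorem 8.3]{CC}: if $F(D^2w)=h$ in $B_r(X)$, with $w$ and $h$ bounded and continuous, then $w$ is of class $C^1$ and
\begin{equation}\label{C1}
|\nabla w(X)|\le C(N,\lambda,\Lambda)\Big(r^{-1}\sup_{B_r(X)}|w|+r\sup_{B_r(X)}|h|\Big).
\end{equation}

\begin{corollary}[Gradient bound]\label{gradient}
Let $\Omega'\Subset\Omega$ and $d=\dist(\Omega',\partial\Omega)$. Then $|\nabla u_\varepsilon|\le Cu_\varepsilon^{\gamma/2}$ in $\Omega'$, where $C$ depends only on $d$, $\|f\|_\infty$ and universal constants.
\end{corollary}

\begin{proof}
Since $\beta_\varepsilon$ is bounded, $u_\varepsilon$ is of class $C^1$. Fix $X\in\Omega'$ and put $a:=u_\varepsilon(X)$. If $a=0$, then $X$ is a minimum point and the gradient vanishes there. Assume $a>0$, and let $C_1\ge1$ be a constant for which \eqref{global} holds on $\{Y\in\Omega:\dist(Y,\partial\Omega)>d/2\}$. Choose $\eta>0$ with $C_1\eta^\alpha\le\frac12$ and $\eta\|f\|_\infty^{1/\alpha}\le d/2$, and set $r:=\eta a^{1/\alpha}$. For $Y\in B_r(X)$, estimate \eqref{global}, centered first at $Y$ and then at $X$, gives
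\[
\frac{a}{2C_1}\le u_\varepsilon(Y)\le2C_1a.
\]
Hence $0\le\beta_\varepsilon(u_\varepsilon)\le2C_1a^{\gamma-1}$ in $B_r(X)$. By \eqref{C1} and $1/\alpha=1-\gamma/2$,
\[
|\nabla u_\varepsilon(X)|\le C\big(r^{-1}a+ra^{\gamma-1}\big)=C\big(\eta^{-1}+\eta\big)a^{\gamma/2}.\qedhere
\]
\end{proof}

By \eqref{bounds}, Corollary \ref{gradient} and the Arzel\`a--Ascoli theorem, $u_\varepsilon$ converges locally uniformly, along a sequence $\varepsilon\to0$, to a function $u_0\ge0$. The lower bound in the next theorem shows that the exponent $\alpha$ cannot be improved. Its proof is Caffarelli's nondegeneracy argument for the obstacle problem \cite{C}.

\begin{theorem}[Growth at the free boundary]\label{limitthm}
The function $u_0$ solves \eqref{fbp}. There are universal constants $c_0,C_0>0$ such that
\[
c_0r^\alpha\le\sup_{B_r(X)}u_0\le C_0r^\alpha
\]
whenever $X\in\partial\{u_0>0\}$ and $B_{3r}(X)\subset\Omega$.
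\end{theorem}

\begin{proof}
On compact subsets of $\{u_0>0\}$ we have $\beta_\varepsilon(u_\varepsilon)=\gamma u_\varepsilon^{\gamma-1}$ for small $\varepsilon$. The equation in \eqref{fbp} follows because viscosity solutions are stable under uniform limits \cite[Proposition 2.9]{CC}. Estimate \eqref{local} passes to the limit and gives the upper bound. Since $\alpha>1$, it also shows that $u_0$ is differentiable, with zero gradient, at each free boundary point.

For the lower bound, take $X_0\in B_r(X)$ with $u_0(X_0)>0$, and let $L$ be the maximum of $u_0$ on $\overline{B_r(X_0)}$. The function $u_0(Y)-Lr^{-2}|Y-X_0|^2$ is positive at $X_0$ and nonpositive on $\partial B_r(X_0)$. It therefore attains its maximum at an interior point $Z$, where $0<u_0(Z)\le L$. Testing the equation at $Z$,
\[
\gamma L^{\gamma-1}\le\gamma u_0(Z)^{\gamma-1}\le F(2Lr^{-2}\Id)\le2N\Lambda Lr^{-2}.
\]
Thus $L\ge\big(\gamma/(2N\Lambda)\big)^{\alpha/2}r^\alpha$, and we let $X_0\to X$.
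\end{proof}

\begin{remark}
Estimate \eqref{local} holds for every continuous solution $u\ge0$ of \eqref{fbp}, whether or not it comes from a penalization. Here the equation is understood in the viscosity sense and the free boundary condition pointwise.

To see this, let $\overline{B_R(Y)}\subset\Omega$ and $u(Y)>0$, and repeat the proof of Proposition \ref{key} with $\tilde\varphi:=(s+s^\alpha)/2$ in place of $\varphi$. We have $\varphi\le\tilde\varphi\le1$, and for $|X|$ universally close to $1$,
\[
\Pm(D^2\tilde\varphi)\ge\frac{c_1}{2}\varphi^{\gamma-1}-N\Lambda\ge\frac{c_1}{4}\varphi^{\gamma-1}\ge\frac{c_1}{4}\tilde\varphi^{\gamma-1}.
\]
This replaces \eqref{barrier}. The rescaled equation holds in all of $B_1$, because $w\ge\delta\tilde\varphi>0$ there. A contact point on $\partial B_1$ would be a free boundary point from which $w$ grows at least linearly along the inward radius, and \eqref{fbp} excludes this. The rest of the proof is unchanged.
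\end{remark}

\end{document}
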